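\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{hypH}{Hypothesis (H)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S^*}
\newcommand{\Conv}{\mathrm{Conv_b}(\Rn)}
\newcommand{\Pp}{P_\varphi}
\newcommand{\dd}{\mathrm d}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\operatorname{div}}
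\newcommand{\GMM}{\mathrm{GMM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\lfloor #1\rfloor}

\title[Existence and uniqueness of minimizing movements]{Generalized power mean curvature flow: existence and uniqueness of minimizing movements, and De Giorgi's conjecture for convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 49Q20, 35K93, 52A20}
\keywords{Minimizing movements, power mean curvature flow, crystalline anisotropy, convexity}

\begin{document}

\begin{abstract}
We study the Almgren--Taylor--Wang scheme with dissipation $\int_{E\Delta F}f(\dd_F/\tau)\,dx$ and an arbitrary, possibly crystalline, anisotropy. We show that generalized minimizing movements exist for every nonzero odd nondecreasing $f$, and we determine their optimal modulus of continuity. This removes the growth and regularity assumptions from a theorem of Bellettini and Kholmatov. When $f$ is a homeomorphism and there is no forcing, we compare discrete flows with different time steps and deduce uniqueness for generic initial sets. If moreover $1/f$ is convex on $(0,+\infty)$, every bounded convex set has a unique minimizing movement, which is the same with or without a convexity constraint. For $f(r)=r^\alpha$ this proves a conjecture of De Giorgi for all $\alpha>0$. For the Euclidean perimeter in dimension $n\ge3$, convexity of $1/f$ is also necessary for the flow to preserve convexity.
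\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Conv$ be the family of bounded open convex subsets of $\Rn$, the empty set included, with the distance $|K_1\Delta K_2|$. We write $\dd_F:=\dist(\cdot,\partial F)$. The following conjecture is due to De Giorgi \cite{DG}; see also \cite[Conjecture 1.1]{BKh}.

\begin{conjecture}\label{conj}
Fix $\alpha>0$ and $K_0\in\Conv$. Consider the scheme with time step $\tau$ which starts from $K_0$ and replaces the current set $K$ by a minimizer of
$$
E\in\Conv\ \mapsto\ \mathcal H^{n-1}(\partial E)+\frac1{\tau^\alpha}\int_{E\Delta K}\dd_K^\alpha\,dx .
$$
This scheme has a unique minimizing movement, which for $\alpha=1$ evolves by mean curvature.
\end{conjecture}

A companion conjecture in \cite{DG} asks for the existence of generalized minimizing movements when the convexity constraint is dropped and a forcing term is added. Bellettini and Kholmatov \cite{BKh} proved the companion conjecture, as well as Conjecture \ref{conj} for $\alpha\le1$, and left the range $\alpha>1$ open. Here we extend their existence theorem to all monotone dissipations, and we prove Conjecture \ref{conj} for every $\alpha$.

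We work in the setting of \cite{BKh}. Let $\varphi$ be any norm on $\Rn$, called the anisotropy, and let $\varphi^o$ be its dual norm. Let $\cS$ be the class of sets of finite measure and finite perimeter, each identified with its set of points of density one. For $E,F\in\cS$ and $\tau>0$ put
$$
\cF(E;F,\tau):=\Pp(E)+\int_{E\Delta F}f\Big(\frac{\dd_F}\tau\Big)dx+\int_Eg\,dx,\qquad \Pp(E):=\int_{\partial^*E}\varphi^o(\nu_E)\,d\mathcal H^{n-1}.
$$
For $f(r)=r$ this is the functional of \cite{ATW,LS}. In general it discretizes the generalized power mean curvature flow $f(v)=-\kappa_\varphi-g$, where $v$ is the outer normal velocity and $\kappa_\varphi$ is the anisotropic mean curvature.

\begin{definition}[\textbf{Flat flows and minimizing movements}]
Let $\mathcal X$ be $\cS$ or $\Conv$. A \emph{flat flow} in $\mathcal X$ with step $\tau$ starting from $E_0\in\mathcal X$ is a sequence such that $E(\tau,0)=E_0$ and $E(\tau,k)$ minimizes $\cF(\cdot;E(\tau,k-1),\tau)$ in $\mathcal X$ for $k\ge1$. We call $E(\cdot)$ a \emph{generalized minimizing movement} (GMM), and write $E(\cdot)\in\GMM(\cF,\mathcal X,E_0)$, if there are such flat flows with steps $\tau_j\to0^+$ and
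$$
|E(\tau_j,\ip{t/\tau_j})\Delta E(t)|\to0\qquad\text{for all }t\ge0 .
$$
If this holds for every sequence $\tau_j\to0^+$ and every choice of the flat flows, we call $E(\cdot)$ the \emph{unique minimizing movement} starting from $E_0$. When $\mathcal X$ is not specified, $\mathcal X=\cS$.
\end{definition}

Our standing assumption is the following.

\begin{hypH}
The function $f:\R\to\R$ is odd, nondecreasing and not identically zero, and $g\in L^1(\Rn)\cap L^n(\Rn)$.
\end{hypH}

The existence theorem \cite[Theorem 1.4]{BKh} requires two further conditions:
\begin{itemize}
\item[(Ha)] $f$ is an increasing homeomorphism of $\R$ onto itself;
\item[(Hb)] for all $\varsigma_0,\varsigma_1>0$, the positive solutions of $\rho_\tau f(\rho_\tau/\tau)=\varsigma_0$ and $r_\tau f((r_\tau+2\rho_\tau)/\tau)=\varsigma_1$ satisfy $\liminf_{\tau\to0^+}r_\tau/\tau>0$.
\end{itemize}
Condition (Hb) fails for the exponential. It is left open in \cite{BKh} whether GMMs exist without it, and what happens when $f$ is not strictly increasing or not surjective. Our first theorem answers both questions. Set, with $1/0=+\infty$,
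\begin{equation}\label{omega}
\omega(t):=\inf_{p>0}\Big(pt+\frac1{f(p)}\Big),\qquad t\ge0 .
\end{equation}
In the statements below, $c$ and $C$ are positive constants depending only on $n$ and $\varphi$.

\begin{theorem}[\textbf{Existence, sharp time-continuity and global bounds}]\label{teo:existence}
Assume {\rm(H)}. Let $E_0\in\cS$ and $M:=\Pp(E_0)+\|g\|_{L^1(\Rn)}$.
\begin{itemize}
\item[\rm(i)] Every sequence of flat flows starting from $E_0$, with steps tending to $0$, has a subsequence converging to a GMM. Every $E(\cdot)\in\GMM(\cF,\cS,E_0)$ satisfies
\begin{equation}\label{modulus}
|E(t)\Delta E(s)|\le CM\,\omega(|t-s|),\qquad s,t>0 .
\end{equation}
The value $s=0$ is allowed if $|\partial E_0|=0$.
\item[\rm(ii)] There is $\Omega\in\cS$, depending only on $E_0$, $\varphi$ and $g$, which contains all flat flows and all GMMs starting from $E_0$, at all times. If $E_0$ is bounded, so is $\Omega$.
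\item[\rm(iii)] Let $g\equiv0$ and $t>0$. Let $E_0$ be a union of finitely many Wulff shapes of radius $r\le c\,\omega(t)$, sufficiently far from each other. Then $E(t)=\emptyset$ for every GMM starting from $E_0$. In particular, $|E(t)\Delta E(0)|=\frac cnM\omega(t)$ when $r=c\,\omega(t)$.
\end{itemize}
\end{theorem}

We make three comments on this statement.
\begin{itemize}
\item By (iii), estimate \eqref{modulus} is optimal for every $f$, up to the value of $C$. Since $\omega(0^+)=1/\sup f$, it gives continuity whenever $f$ is unbounded. If $f$ is bounded, small Wulff shapes disappear instantly.
\item In \cite{BKh} boundedness is proved on finite time intervals, under a pointwise growth condition on $g^-$. Assertion (ii) needs neither restriction.
\item The method of \cite{ATW,LS,BKh} needs a perimeter density estimate at scale $\tau$ at every boundary point, and this is the source of (Hb). We use that estimate only where the discrete velocity is moderate. The other points are controlled by the dissipation of the preceding step (Lemma \ref{lem:tube}).
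\end{itemize}

The second theorem compares flat flows with \emph{different} time steps.

\begin{theorem}[\textbf{Comparison and generic uniqueness}]\label{teo:comparison}
Assume {\rm(H)}, {\rm(Ha)} and $g\equiv0$.
\begin{itemize}
\item[\rm(i)] Let $E(\tau,\cdot)$ and $F(\sigma,\cdot)$ be flat flows starting from $E_0$ and $F_0$. Then for all $t\ge0$
\begin{equation}\label{twosteps}
\dist\big(E(\tau,\ip{t/\tau}),F(\sigma,\ip{t/\sigma})^c\big)\ge\dist(E_0,F_0^c)-C\omega\Big(\sqrt{(\tau+\sigma)(t+\tau+\sigma)}\Big).
\end{equation}
Consequently, $\dist(E(t),F(t)^c)\ge\dist(E_0,F_0^c)$ for any two GMMs starting from $E_0$ and $F_0$.
\item[\rm(ii)] Let $I\subset\R$ and let $\{E_0^\lambda\}_{\lambda\in I}\subset\cS$ satisfy $\dist(E_0^\lambda,(E_0^\mu)^c)>0$ for $\lambda<\mu$. Then $E_0^\lambda$ has a unique minimizing movement for all but countably many $\lambda$.
\item[\rm(iii)] Let $f(r)=r^\alpha$ for $r>0$. If $E_0\in\cS$ and $\dist(\lambda E_0,E_0^c)>0$ for all $\lambda\in(0,1)$, then $E_0$ has a unique minimizing movement.
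\end{itemize}
\end{theorem}

For linear $f$, generic uniqueness with an arbitrary anisotropy is due to Chambolle, Morini, Novaga and Ponsiglione \cite{CMNP}, following \cite{CMP}. For nonlinear $f$, De Gennaro \cite{DeGe} proved convergence of the scheme to viscosity solutions, for curvatures which are defined pointwise on smooth sets. A viscosity theory for purely crystalline anisotropies is developed in \cite{GP}. Our proof uses no notion of solution of the limit equation. We observe that the distances between two flat flows satisfy the two-index recursion of the Crandall--Liggett theorem \cite{CL}.

\begin{theorem}[\textbf{Evolution of convex sets}]\label{teo:convex}
Assume {\rm(H)}, {\rm(Ha)}, $g\equiv0$, and that
\begin{equation}\label{harmonic}
1/f\ \text{ is convex on }(0,+\infty).
\end{equation}
Let $K_0\in\Conv$.
\begin{itemize}
\item[\rm(i)] Flat flows in $\Conv$ exist, and each of them is a flat flow in $\cS$.
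\item[\rm(ii)] There is a unique minimizing movement $K(\cdot)$ in $\cS$ starting from $K_0$. It is also the unique minimizing movement in $\Conv$.
\item[\rm(iii)] If $K_0\neq\emptyset$, $E_{0,i}\in\cS$ and $\sup_{E_{0,i}\Delta K_0}\dd_{K_0}\to0$, then $|E_i(t)\Delta K(t)|\to0$ for all $t\ge0$ and all $E_i(\cdot)\in\GMM(\cF,\cS,E_{0,i})$.
\end{itemize}
\end{theorem}

The function $r^{-\alpha}$ is convex for every $\alpha>0$. The clause of Conjecture \ref{conj} on mean curvature flow concerns only $\alpha=1$ and is already known \cite{CCh,BCChN,BKh}. We therefore obtain:

\begin{corollary}[\textbf{De Giorgi's conjecture}]
Conjecture \ref{conj} holds for all $\alpha>0$ and all $n\ge2$.
\end{corollary}

In \cite{BKh}, uniqueness in $\cS$ for convex data is obtained for powers and the Euclidean norm, and convexity of minimizers for concave $f$ and smooth elliptic $\varphi$. The difficulty for $\alpha>1$ is that the prescribed curvature $f(\dd_K/\tau)$ is not concave in $K$, so the results for convex potentials \cite{CCh,BDG} do not apply. As in \cite{CCh}, we realize a minimizer as a sublevel set of an auxiliary function $u$. We choose an equation for $u$ in which the unknown appears inside $f$. Condition \eqref{harmonic} is then the harmonic concavity required by Kennington's form \cite{Ken} of Korevaar's concavity maximum principle \cite{Kor}; see also \cite{ALL}. The same argument gives an inclusion for Minkowski combinations, which replaces scaling in the proof of uniqueness. A related inclusion, for constant prescribed curvature in a convex container, is proved in \cite{GPS}.

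For smooth $\psi=f^{-1}$, \eqref{harmonic} reads $r\psi''+2\psi'\ge0$, a condition familiar from flows of smooth convex hypersurfaces (see e.g.\ \cite{BS}). Our last theorem shows that it cannot be weakened. For speeds homogeneous of degree one, examples of loss of convexity are given in \cite{AMZ}.

\begin{theorem}[\textbf{Loss of convexity}]\label{teo:loss}
Let $n\ge3$ and let $\varphi$ be Euclidean. Assume {\rm(H)}, {\rm(Ha)} and $g\equiv0$. If \eqref{harmonic} fails, there are $K_0\in\Conv$ and $t_0>0$ such that $E(t_0)$ is nonconvex for every $E(\cdot)\in\GMM(\cF,\cS,K_0)$.
\end{theorem}

When \eqref{harmonic} fails, we do not know whether every convex set has a unique minimizing movement. Theorem \ref{teo:comparison}(ii) gives uniqueness in $\cS$ for all but countably many of its dilates.

Section \ref{sec:notation} fixes the notation. The four theorems are proved, in order, in Sections \ref{sec:existence}--\ref{sec:loss}. Two appendices contain standard density and barrier arguments, in the form in which we use them.

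\section{Notation and examples of functions $f$}\label{sec:notation}

Fix constants with $c_\varphi|\xi|\le\varphi^o(\xi)\le C_\varphi|\xi|$, so that $|\xi|/C_\varphi\le\varphi(\xi)\le|\xi|/c_\varphi$. We write $B_r(x)$ for open Euclidean balls, $W_r(x):=\{\varphi(\cdot-x)<r\}$ for Wulff shapes, and $E^c:=\Rn\setminus E$. We shall use the standard relations (see \cite{Maggi}) $\Pp(W_r)=\frac nr|W_r|$, $\Pp(E^c)=\Pp(E)$ and
\begin{equation}\label{submod}
\Pp(E\cap F)+\Pp(E\cup F)\le\Pp(E)+\Pp(F).
\end{equation}
With our choice of representatives, an inclusion between sets of $\cS$ holds as soon as it holds up to a null set. Also, every ball centered on $\partial E$ meets both $E$ and $E^c$ in positive measure. In particular,
\begin{equation}\label{distchar}
\dist(E,F^c)\ge\delta\quad\Longleftrightarrow\quad|(E+\xi)\setminus F|=0\ \text{ for all }|\xi|<\delta,
\end{equation}
and this property passes to $L^1$-limits.

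The signed distance $\sd_F:=\dist(\cdot,F)-\dist(\cdot,F^c)$ is $1$-Lipschitz if $F\ne\emptyset$. We set $\dd_\emptyset=\sd_\emptyset=+\infty$ and $f(+\infty)=\sup f$. If $g\equiv0$, a flat flow which becomes empty stays empty.

Minimizers of $\cF(\cdot;F,\tau)$ in $\cS$ exist under (H), as in \cite[Lemma 3.1]{BKh}. Indeed, a minimizing sequence has bounded perimeters, hence bounded measures, and $\cF$ is lower semicontinuous in $L^1_{\rm loc}$. Since $f$ is odd, a minimizer $E$ satisfies
\begin{equation}\label{minimal}
\Pp(E)\le\Pp(G)+\int_{G\setminus E}h\,dx-\int_{E\setminus G}h\,dx\quad\text{for all }G\in\cS,\qquad h:=f\Big(\frac{\sd_F}\tau\Big)+g .
\end{equation}
Here $h^-\in L^1(\Rn)$, because $\dd_F$ is bounded on $F$, and $h\in L^1(E)$.

By \eqref{omega}, the function $\omega$ is concave, continuous, nondecreasing and positive on $(0,+\infty)$. It satisfies
\begin{equation}\label{sublinear}
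\omega(t)\le\omega(\ell)\max\{1,t/\ell\},\qquad t\ge0,\ \ell>0 .
\end{equation}

\begin{example}[\textbf{Powers}]
If $f(r)=r^\alpha$ for $r>0$, then $\omega(t)$ is a constant multiple of $t^{\alpha/(1+\alpha)}$. For fixed $t$, the error in \eqref{twosteps} is of order $(\tau+\sigma)^{\alpha/(2+2\alpha)}$.
\end{example}

\begin{example}[\textbf{Log-concave functions}]
If $\log f$ is concave on $(0,+\infty)$, then \eqref{harmonic} holds. This covers concave functions and powers. It also covers the function equal to $er$ on $[0,1]$ and to $e^r$ on $[1,+\infty)$, which violates (Hb) by \cite[Example 2.2]{BKh}. For this function $\omega(t)=t(1+\ln\frac1t)$ when $t\le1/e$.
\end{example}

\section{Proof of Theorem \ref{teo:existence}}\label{sec:existence}

By absolute continuity of the integral, we can fix $\gamma>0$ such that
\begin{equation}\label{gamma}
\|g\|_{L^n(B_\gamma(x))}\le\tfrac14c_\varphi n|B_1|^{1/n}\qquad\text{for all }x\in\Rn .
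\end{equation}

\subsection{A stationary barrier}
We begin with (ii). Minimize $J(G):=\Pp(G)+\int_Gg\,dx$ among the sets $G\in\cS$ containing $E_0$. Minimizers exist and have uniformly bounded perimeter and measure. They are closed under finite unions by \eqref{submod}, and under increasing unions by lower semicontinuity. Hence there is a minimizer $\Omega$ of largest measure.

Let $F\subset\Omega$ and let $E$ minimize $\cF(\cdot;F,\tau)$. Since $(E\cap\Omega)\Delta F\subset E\Delta F$, we have $J(E)\le J(E\cap\Omega)$. Then \eqref{submod} gives $J(E\cup\Omega)\le J(\Omega)$, and the choice of $\Omega$ forces $E\subset\Omega$. By induction, $\Omega$ contains every flat flow starting from $E_0$, and therefore every GMM.

Suppose that $E_0$ is bounded. If $x\in\partial\Omega$ and $B_\gamma(x)\cap E_0=\emptyset$, Lemma \ref{lem:density} with $\Lambda=0$ gives $|\Omega\cap B_\gamma(x)|\ge\theta\gamma^n$. As $|\Omega|<+\infty$, it follows that $\partial\Omega$ is bounded, and hence so is $\Omega$.

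\subsection{Tubular neighborhoods of minimizers}

\begin{lemma}[\textbf{Tube estimate}]\label{lem:tube}
Let $f(p)>0$, and let $\tau$ be so small that $p\tau\le\gamma$ and $p\tau f(3p)\le nc_\varphi/4$. If $E$ minimizes $\cF(\cdot;F,\tau)$, then
$$
|\{\dd_E\le p\tau\}|\le C\Big(p\tau\,\Pp(E)+\frac1{f(p)}\int_{E\Delta F}f\Big(\frac{\dd_F}\tau\Big)dx\Big).
$$
\end{lemma}

\begin{proof}
Put $r:=p\tau$. We claim that for every $x\in\partial E$
\begin{equation}\label{dichotomy}
r^n\le C\Big(r\Pp(E,B_r(x))+\frac1{f(p)}\int_{B_r(x)\cap(E\Delta F)}f\Big(\frac{\dd_F}\tau\Big)dy\Big).
\end{equation}
In each of the following cases, the hypothesis of Lemma \ref{lem:density} comes from \eqref{minimal} with $G=E\setminus B_\rho(x)$ or $G=E\cup B_\rho(x)$.

{\it Case 1: $\dd_F(x)\le2r$.} Then $|f(\sd_F/\tau)|\le f(3p)$ in $B_r(x)$, so Lemma \ref{lem:density} applies to both $E$ and $E^c$ with $\Lambda=f(3p)$. The relative isoperimetric inequality gives $r^{n-1}\le C\Pp(E,B_r(x))$.

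{\it Case 2: $\sd_F(x)>2r$.} Then $B_r(x)\cap F=\emptyset$ and $f(\sd_F/\tau)\ge f(p)$ in $B_r(x)$. Lemma \ref{lem:density} applies to $E$ with $\Lambda=0$. Since $E\cap B_r(x)\subset E\Delta F$, the integral in \eqref{dichotomy} is at least $f(p)\theta r^n$.

{\it Case 3: $\sd_F(x)<-2r$.} Then $B_r(x)\subset F$ and $f(\sd_F/\tau)\le-f(p)$ in $B_r(x)$. We argue as in Case 2, with $E^c$ in place of $E$.

This proves \eqref{dichotomy}. Now take a maximal family of points $x_i\in\partial E$ at mutual distances at least $2r$. The balls $B_r(x_i)$ are disjoint, and the balls $B_{3r}(x_i)$ cover $\{\dd_E\le r\}$. Summing \eqref{dichotomy} over $i$ gives the assertion.
\end{proof}

\subsection{Existence and continuity of GMM}
Let $E_k:=E(\tau,k)$ be a flat flow, and set $\mathcal D_k:=\int_{E_k\Delta E_{k-1}}f(\dd_{E_{k-1}}/\tau)\,dx$. Comparing each set with the preceding one and summing, we get
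\begin{equation}\label{energy}
\Pp(E_k)+\sum_{i=1}^k\mathcal D_i\le\Pp(E_0)+\int_{E_0}g\,dx-\int_{E_k}g\,dx\le M .
\end{equation}
Fix $p$ with $f(p)>0$. By (ii) and Chebyshev's inequality,
\begin{equation}\label{cheb}
|E_{k+1}\Delta E_k|\le|\Omega\cap\{\dd_{E_k}\le p\tau\}|+\frac{\mathcal D_{k+1}}{f(p)},\qquad k\ge0 .
\end{equation}
For $k\ge1$ and $\tau$ as in Lemma \ref{lem:tube}, the first term on the right is at most $C(p\tau M+\mathcal D_k/f(p))$. Hence, by \eqref{energy},
\begin{equation}\label{variation}
\sum_{k=m_1}^{m_2-1}|E_{k+1}\Delta E_k|\le CM\Big(p\tau(m_2-m_1)+\frac1{f(p)}\Big),\qquad1\le m_1<m_2 .
\end{equation}

Consider now flat flows with steps $\tau_j\to0^+$, and write
$$
E^j(t):=E(\tau_j,\ip{t/\tau_j}),\qquad V_j(t):=\sum_{0\le k<\ip{t/\tau_j}}|E(\tau_j,k+1)\Delta E(\tau_j,k)| .
$$
The functions $V_j$ are nondecreasing, and $V_j(t)\le|\Omega|+CM(pt+1/f(p))$ for large $j$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $V$. Let $Q$ be a countable dense subset of $[0,+\infty)$ containing the discontinuities of $V$. The subsets of $\Omega$ with $\Pp\le M$ form a compact subset of $L^1(\Rn)$. Thus, along a further subsequence, $E^j(s)$ converges in $L^1$ for all $s\in Q$. For $t\notin Q$ and $s\in Q$,
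$$
\limsup_{i,j\to\infty}|E^i(t)\Delta E^j(t)|\le2|V(t)-V(s)| .
$$
Letting $s\to t$, we see that $E^j(t)$ converges as well. The limit is a GMM.

Let $E(\cdot)$ be any GMM. Passing to the limit in \eqref{variation} with $p$ fixed gives
$$
|E(t)\Delta E(s)|\le CM\Big(p|t-s|+\frac1{f(p)}\Big),\qquad s,t>0,
$$
and the infimum over $p$ is \eqref{modulus}. For $s=0$ we add \eqref{cheb} with $k=0$. Since $|\Omega|<+\infty$, its first term tends to $|\Omega\cap\partial E_0|$ as $\tau\to0^+$. This proves (i).

\subsection{Comparison with Wulff shapes and optimality}

\begin{lemma}[\textbf{Displacement bound}]\label{lem:speed}
Assume {\rm(H)} and $g\equiv0$, and set $C_1:=C_\varphi\max\{2n,1/c_\varphi\}$. Every flat flow $E_k=E(\tau,k)$ satisfies
$$
E_{k+m}\Delta E_k\subset\{\dd_{E_k}\le C_1\omega(m\tau)\},\qquad k,m\ge0 .
$$
\end{lemma}

\begin{proof}
Let $f(p)>0$ and $r\ge r_p:=2n/f(p)$, and let $E$ minimize $\cF(\cdot;F,\tau)$. The Wulff shape $W_r(x)$ is calibrated, in the sense of Appendix \ref{app:barriers}, by a Lipschitz field equal to $(\cdot-x)/r$ on $W_r(x)$. Its divergence there is $n/r<f(p)$. If $W_{r+p\tau/c_\varphi}(x)$ is contained in $F$ (resp.\ in $F^c$), then $\dd_F\ge p\tau$ on $W_r(x)$. By Lemma \ref{lem:calibration}(a) (resp.\ (b)), $W_r(x)$ is then contained in $E$ (resp.\ in $E^c$).

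Suppose that $\dd_{E_k}(x)>C_1\omega(m\tau)$. By \eqref{omega} there is $p$ such that $W_{r_p+mp\tau/c_\varphi}(x)$ is contained in $E_k$ or in $E_k^c$. Applying the previous step $m$ times, we find $x\notin E_{k+m}\Delta E_k$.
\end{proof}

We now prove (iii). Let $c:=1/(4+4C_\varphi)$ and $p:=\omega(t)/(2t)$. By \eqref{omega}, $f(p)\le2/\omega(t)$. Since $r\le c\,\omega(t)$,
\begin{equation}\label{choice}
rf(p)<n-1\qquad\text{and}\qquad C_\varphi r/p\le t/2 .
\end{equation}
Let $E_0=\bigcup_iW_r(x_i)$, with centers at mutual distances larger than $2R+2$, where $R:=C_\varphi r+C_1\omega(1)+1$. Using cut-off functions, we find an admissible field $z$ equal to $(x-x_i)/\varphi(x-x_i)$ on each $B_R(x_i)$. On these balls $\Div z=(n-1)/\varphi(x-x_i)$. Hence $z$ calibrates $D_\rho:=\bigcup_iW_\rho(x_i)$ for all $\rho\le r$, where $D_\rho=\emptyset$ if $\rho\le0$.

Let $\tau\le1$, $0<\rho\le r$ and $F\subset D_\rho$. Let $E$ minimize $\cF(\cdot;F,\tau)$, and put $\rho':=\rho-p\tau/C_\varphi$. By Lemma \ref{lem:speed}, $E\subset\bigcup_iB_R(x_i)$. We have $\sd_F\ge-p\tau$ on $D_\rho\setminus D_{\rho'}$ and $\sd_F\ge0$ outside $D_\rho$. By \eqref{choice}, $\Div z+f(\sd_F/\tau)>0$ a.e.\ in $E\setminus D_{\rho'}$, so Lemma \ref{lem:calibration}(c) gives $E\subset D_{\rho'}$. Iterating and using \eqref{choice} again, we get $E(\tau,k)=\emptyset$ for $k\tau\ge t/2$. Thus $E(t)=\emptyset$ and $|E(t)\Delta E(0)|=|E_0|=\frac rn\Pp(E_0)$. \qed

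\section{Flat flows with different time steps: proof of Theorem \ref{teo:comparison}}\label{sec:comparison}

In this section and the next two we assume (H), (Ha) and $g\equiv0$. In particular $\omega(0)=0$.

\begin{lemma}[\textbf{Two-step comparison}]\label{lem:twostep}
Let $E$ minimize $\cF(\cdot;E',\tau)$ and let $F$ minimize $\cF(\cdot;F',\sigma)$. If $\dist(E',F^c)\ge a>0$ and $\dist(E,(F')^c)\ge b>0$, then
$$
\dist(E,F^c)\ge\frac{\sigma a+\tau b}{\sigma+\tau}.
$$
\end{lemma}

\begin{proof}
We may assume $E\ne\emptyset$, so that $E'$ and $F'$ are nonempty. Fix $\xi$ with $|\xi|<\frac{\sigma a+\tau b}{\sigma+\tau}$, and let $A:=\{x\in E:\ x+\xi\notin F\}$. Use \eqref{minimal} to compare $E$ with $E\setminus A$, and $F$ with $F\cup(A+\xi)$. Adding the two inequalities and applying \eqref{submod} to $E+\xi$ and $F$, we obtain
\begin{equation}\label{sumineq}
\int_A\Big[f\Big(\frac{\sd_{E'}(x)}\tau\Big)-f\Big(\frac{\sd_{F'}(x+\xi)}\sigma\Big)\Big]dx\le0 .
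\end{equation}
Let $x\in A$. Since $x+\xi\in F^c$, we have $\sd_{E'}(x+\xi)\ge a$. Since $x\in E$, we have $\sd_{F'}(x)\le-b$. Signed distances are $1$-Lipschitz, so
$$
\frac{\sd_{E'}(x)}\tau-\frac{\sd_{F'}(x+\xi)}\sigma\ge\frac{a-|\xi|}\tau+\frac{b-|\xi|}\sigma>0 .
$$
As $f$ is strictly increasing, the integrand in \eqref{sumineq} is positive. Hence $|A|=0$, and we conclude by \eqref{distchar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:comparison}]
(i) Fix $t\ge0$ and set
$$
\delta:=\dist(E_0,F_0^c),\qquad\ell:=\sqrt{(\tau+\sigma)(t+\tau+\sigma)}\ge\tau+\sigma,\qquad\eps:=C_1\omega(\ell).
$$
We prove \eqref{twosteps} with $C=11C_1$, so we may assume $11\eps<\delta<+\infty$. For $0\le j\le t/\tau$ and $0\le k\le t/\sigma$ let
\begin{gather*}
\Delta_{j,k}:=\dist(E(\tau,j),F(\sigma,k)^c),\qquad s_{j,k}:=j\tau-k\sigma,\\
b_{j,k}:=\delta-\eps-\frac\eps{\ell^2}\Big(s_{j,k}^2+\frac{\tau+\sigma}2(j\tau+k\sigma)\Big).
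\end{gather*}
A direct computation gives
\begin{equation}\label{barrier}
b_{j,k}=\frac{\sigma b_{j-1,k}+\tau b_{j,k-1}}{\sigma+\tau}\quad(j,k\ge1),\qquad\qquad b_{j,k}\ge\delta-2\eps-\eps\,\frac{s_{j,k}^2}{\ell^2}.
\end{equation}
By Lemma \ref{lem:speed} and \eqref{sublinear},
\begin{equation}\label{oneside}
\Delta_{j+m,k}\ge\Delta_{j,k}-\eps\max\Big\{1,\frac{m\tau}\ell\Big\},\qquad\Delta_{j,k+m}\ge\Delta_{j,k}-\eps\max\Big\{1,\frac{m\sigma}\ell\Big\}.
\end{equation}
We show by induction on $j+k$ that $\Delta_{j,k}\ge b_{j,k}$. Write $s:=s_{j,k}$.

{\it Case 1: $jk=0$.} By \eqref{oneside}, $\Delta_{j,k}\ge\delta-\eps\max\{1,|s|/\ell\}\ge\delta-\eps-\eps s^2/\ell^2\ge b_{j,k}$.

{\it Case 2: $|s|\ge2\ell$.} Suppose $s\ge2\ell$, the other sign being symmetric. Let $i:=\lceil k\sigma/\tau\rceil$. Then $0\le s_{i,k}\le\ell$ and $0<(j-i)\tau\le s$. By \eqref{oneside} and the induction hypothesis,
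$$
\Delta_{j,k}\ge b_{i,k}-\eps\frac s\ell\ge b_{j,k}+\eps\Big(\frac{s^2}{\ell^2}-1-\frac s\ell\Big)\ge b_{j,k}.
$$

{\it Case 3: $j,k\ge1$ and $|s|<2\ell$.} Then $|s_{j-1,k}|$ and $|s_{j,k-1}|$ are at most $3\ell$. By \eqref{barrier}, both $b_{j-1,k}$ and $b_{j,k-1}$ are at least $\delta-11\eps>0$. By the induction hypothesis, Lemma \ref{lem:twostep} applies with $a=b_{j-1,k}$ and $b=b_{j,k-1}$. Together with \eqref{barrier}, it gives $\Delta_{j,k}\ge b_{j,k}$.

For $j=\ip{t/\tau}$ and $k=\ip{t/\sigma}$ we have $|s|\le\ell$, so $\Delta_{j,k}\ge\delta-3\eps$. This proves \eqref{twosteps}. The assertion on GMMs follows by passing to the limit with \eqref{distchar}.

(ii) Fix a rational $t>0$, and let
$$
m_-(\lambda):=\inf|E'(t)\cap E''(t)|,\qquad m_+(\lambda):=\sup|E'(t)\cup E''(t)|,
$$
where $E'(\cdot)$ and $E''(\cdot)$ range over $\GMM(\cF,\cS,E_0^\lambda)$. By (i), $m_+(\lambda)\le m_-(\mu)$ for $\lambda<\mu$. The intervals $(m_-(\lambda),m_+(\lambda))$ are thus disjoint, and only countably many are nonempty. Hence, for $\lambda$ outside a countable set, all GMMs starting from $E_0^\lambda$ agree at all rational times. By \eqref{modulus} they agree at all times. By the compactness in Theorem \ref{teo:existence}(i), a unique GMM is a unique minimizing movement.

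(iii) We have $\cF(\lambda E;\lambda F,\lambda^{1+1/\alpha}\tau)=\lambda^{n-1}\cF(E;F,\tau)$. So the map $E(\cdot)\mapsto\lambda E(\lambda^{-1-1/\alpha}\,\cdot)$ is a bijection between the GMMs starting from $E_0$ and those starting from $\lambda E_0$. By (ii), uniqueness holds for some $\lambda>0$, and therefore for all.
\end{proof}

\section{Evolution of convex sets: proof of Theorem \ref{teo:convex}}\label{sec:convex}

Throughout this section we assume \eqref{harmonic}. We use the convention $\emptyset+A=\emptyset$.

\begin{proposition}[\textbf{Convexity of minimizers}]\label{prop:convex}
For $K\in\Conv$ and $\tau>0$, the functional $\cF(\cdot;K,\tau)$ has a smallest minimizer $T_\tau K$ in $\cS$. It belongs to $\Conv$ and is contained in $K$. Moreover, for $K,K',K''\in\Conv$ and $\lambda\in(0,1)$,
\begin{equation}\label{BM}
(1-\lambda)K'+\lambda K''\subset K\quad\Longrightarrow\quad(1-\lambda)T_\tau K'+\lambda T_\tau K''\subset T_\tau K .
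\end{equation}
\end{proposition}

\subsection{A regularized problem}
Fix $\tau$ and put $\beta(s):=f(s/\tau)$. For $\eps\in(0,1)$ let $\rho_\eps$ be a standard radial mollifier supported in $B_\eps$, and define
$$
\Phi_\eps(\xi):=(\varphi^o*\rho_\eps)(\xi)+\frac\eps2|\xi|^2,\qquad\beta_\eps(s):=\min\Big\{\beta(s+\eps),\frac s\eps\Big\}\quad(s\ge0).
$$
We extend $\beta_\eps$ to an odd function. The function $\Phi_\eps$ is smooth, $D^2\Phi_\eps$ is bounded, and $D^2\Phi_\eps\ge\eps\,\mathrm{Id}$. By \eqref{harmonic}, $\beta$ is locally Lipschitz on $(0,+\infty)$. Hence $\beta_\eps$ is locally Lipschitz on $\R$. It is strictly increasing and converges to $\beta$ locally uniformly. Finally, $1/\beta_\eps$ is convex on $(0,+\infty)$, being the maximum of two convex functions.

\begin{lemma}\label{lem:pde}
Let $d:\Rn\to\R$ be convex and $1$-Lipschitz. There is $u\in C^2(\Rn)$, with $\nabla u$ and $D^2u$ bounded, such that
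\begin{equation}\label{pde}
\Div\big(\nabla\Phi_\eps(\nabla u)\big)=\beta_\eps(u-d),\qquad d\le u\le d+C_2\quad\text{in }\Rn,
\end{equation}
where $C_2:=2C_\varphi+1+\max\{n,\beta^{-1}(n)\}$ is independent of $\eps$.
\end{lemma}

\begin{proof}
Write $Lv:=\Div(\nabla\Phi_\eps(\nabla v))$. Minimize the convex functional
$$
\int_{B_R}\Big(\Phi_\eps(\nabla v)+\int_0^{v-d}\beta_\eps(s)\,ds\Big)dx
$$
over $d+H_0^1(B_R)$. Since $|\beta_\eps(s)|\le|s|/\eps$, the minimizer $u_R$ is a weak solution of $Lu_R=\beta_\eps(u_R-d)$. The maps $\nabla\Phi_\eps$ and $\beta_\eps$ are strictly monotone. So this equation has a weak comparison principle, obtained by testing with the positive part of the difference of a subsolution and a supersolution.

Every affine function $a\le d$ satisfies $La=0\ge\beta_\eps(a-d)$. Hence $u_R\ge a$, and by convexity of $d$ we get $u_R\ge d$.

Next, $0\le\Phi_\eps\le2C_\varphi+1$ on the unit ball, and $\Phi_\eps\ge0$ everywhere. So the Legendre transform satisfies $\Phi_\eps^*(y)\ge|y|-2C_\varphi-1$ and $\Phi_\eps^*(0)\le0$. Given $x_0$, put $w(x):=\Phi_\eps^*(x-x_0)+d(x_0)+C_2$. Then $\nabla\Phi_\eps(\nabla w)=x-x_0$ and $w-d\ge\max\{n,\beta^{-1}(n)\}$. Thus $Lw=n\le\beta_\eps(w-d)$, and therefore $u_R\le w$. As $x_0$ is arbitrary, $u_R\le d+C_2$.

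On each unit ball contained in $B_R$, the oscillation of $u_R$ and the size of the right-hand side are now bounded independently of $R$ and of the center. By Caccioppoli's inequality and difference quotients, $u_R\in H^2_{\rm loc}$, and $\partial_ku_R$ solves
$$
\Div\big(D^2\Phi_\eps(\nabla u_R)\nabla\partial_ku_R\big)=\partial_k\big(\beta_\eps(u_R-d)\big).
$$
The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} gives uniform interior H\"older bounds for $\nabla u_R$. The equation $\operatorname{tr}(D^2\Phi_\eps(\nabla u_R)D^2u_R)=\beta_\eps(u_R-d)$ then has H\"older coefficients and right-hand side. Schauder theory \cite[Theorem 9.19 and Corollary 6.3]{GT} gives uniform interior H\"older bounds for $D^2u_R$. We conclude by letting $R\to+\infty$ along a subsequence.
\end{proof}

The next lemma is the argument of \cite{Ken}, written for three functions on the whole space.

\begin{lemma}[\textbf{Concavity maximum principle}]\label{lem:concavity}
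Let $u,u_0,u_1$ be functions as in Lemma \ref{lem:pde}, with data $d,d_0,d_1$. Let $\lambda\in(0,1)$ and write $x_\lambda:=(1-\lambda)x_0+\lambda x_1$. If $d(x_\lambda)\le(1-\lambda)d_0(x_0)+\lambda d_1(x_1)$ for all $x_0,x_1\in\Rn$, then
$$
\Psi(x_0,x_1):=u(x_\lambda)-(1-\lambda)u_0(x_0)-\lambda u_1(x_1)\le0\qquad\text{for all }x_0,x_1\in\Rn .
$$
\end{lemma}

\begin{proof}
By \eqref{pde}, $S:=\sup\Psi\le C_2$. Suppose that $S>0$. Take maximum points of $\Psi-\eta\sqrt{1+|x_0|^2+|x_1|^2}$ and let $\eta\to0^+$. At these points $\Psi\to S$, $|\nabla\Psi|\le\eta$ and $D^2\Psi\le\eta\,\mathrm{Id}$. Along a subsequence, the bounded quantities
$$
(u-d,\nabla u,D^2u)(x_\lambda)\qquad\text{and}\qquad(u_i-d_i,\nabla u_i,D^2u_i)(x_i)
$$
converge to $(s,\xi,X)$ and $(s_i,\xi_i,X_i)$, $i=0,1$. We have $s_i\ge0$ and $\xi_0=\xi_1=\xi$. By the assumption on the data,
\begin{equation}\label{strict}
s\ge S+(1-\lambda)s_0+\lambda s_1 .
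\end{equation}
Let $t_0,t_1\in\R$ satisfy $(1-\lambda)t_0+\lambda t_1=1$. Evaluating $D^2\Psi$ on vectors $(t_0e,t_1e)$, $e\in\Rn$, gives $X\le(1-\lambda)t_0^2X_0+\lambda t_1^2X_1$. We multiply by the positive matrix $D^2\Phi_\eps(\xi)$, take traces and use the three equations:
$$
\beta_\eps(s)\le(1-\lambda)t_0^2\beta_\eps(s_0)+\lambda t_1^2\beta_\eps(s_1).
$$
If $s_i=0$ for some $i$, the choice $t_{1-i}=0$ gives $s\le0$, contradicting \eqref{strict}. Otherwise we take $t_i$ proportional to $1/\beta_\eps(s_i)$. By the convexity of $1/\beta_\eps$,
$$
\beta_\eps(s)\le\Big(\frac{1-\lambda}{\beta_\eps(s_0)}+\frac\lambda{\beta_\eps(s_1)}\Big)^{-1}\le\beta_\eps\big((1-\lambda)s_0+\lambda s_1\big),
$$
which again contradicts \eqref{strict}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:convex}}
We have $T_\tau\emptyset=\emptyset$, so we may assume that $K,K',K''$ are nonempty. Recall that
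\begin{equation}\label{support}
\sd_K(x)=\max_{|\nu|=1}\Big(x\cdot\nu-\sup_{y\in K}y\cdot\nu\Big).
\end{equation}
In particular, $d:=\sd_K$ is convex. Let $u^\eps$ be given by Lemma \ref{lem:pde}.

{\it Step 1: passage to the limit.} Lemma \ref{lem:concavity}, applied to three copies of $u^\eps$, shows that $u^\eps$ is convex. Since $d\le u^\eps\le d+C_2$, it is also $1$-Lipschitz. Along a sequence $\eps\to0^+$, $u^\eps$ converges locally uniformly to a convex function $u\ge d$. By convexity, $\nabla u^\eps\to\nabla u$ a.e. The fields $z^\eps:=\nabla\Phi_\eps(\nabla u^\eps)$ satisfy
$$
\varphi(z^\eps)\le1+\eps/c_\varphi,\qquad z^\eps\cdot\nabla u^\eps\ge\Phi_\eps(\nabla u^\eps)-\Phi_\eps(0)\ge\varphi^o(\nabla u^\eps)-C_\varphi\eps .
$$
A weak$^*$ limit point $z$ therefore satisfies
\begin{equation}\label{limit}
\varphi(z)\le1,\qquad z\cdot\nabla u=\varphi^o(\nabla u),\qquad\Div z=\beta(u-d).
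\end{equation}

{\it Step 2: the set $D:=\{u<0\}$ is the smallest minimizer.} This set is open and convex, and $D\subset K$ because $u\ge d$. The functions $\zeta_\delta:=\min\{1,u^-/\delta\}$ are Lipschitz with compact support and converge to $\chi_D$ as $\delta\to0^+$. By \eqref{limit}, $\int\varphi^o(\nabla\zeta_\delta)\,dx=\int\zeta_\delta\Div z\,dx$. Lower semicontinuity gives $\Pp(D)\le\int_D\Div z\,dx$.

Since $\beta$ is odd and strictly increasing, the function $H:=\Div z+\beta(d)=\beta(u-d)-\beta(-d)$ has the same sign as $u$. Let $E$ be any minimizer of $\cF(\cdot;K,\tau)$. It is bounded by Lemma \ref{lem:speed}, so \eqref{admissible} applies after cutting off $z$ far away. Hence
$$
\Pp(E)+\int_E\beta(d)\,dx\ge\int_EH\,dx\ge\int_DH\,dx\ge\Pp(D)+\int_D\beta(d)\,dx .
$$
The two extreme terms differ from $\cF(E;K,\tau)$ and $\cF(D;K,\tau)$ by the same constant. So $D$ is a minimizer and equality holds throughout, which forces $D\subset E$. Thus $T_\tau K=D$.

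{\it Step 3: proof of \eqref{BM}.} If $(1-\lambda)K'+\lambda K''\subset K$, then by \eqref{support} the data $\sd_K,\sd_{K'},\sd_{K''}$ satisfy the hypothesis of Lemma \ref{lem:concavity}. Performing Step 1 along a common sequence, we obtain limits $u,u_0,u_1$ with $u(x_\lambda)\le(1-\lambda)u_0(x_0)+\lambda u_1(x_1)$. Now \eqref{BM} follows from Step 2. \qed

\subsection{Proof of Theorem \ref{teo:convex}}
For $K\in\Conv$, Proposition \ref{prop:convex} shows that $\cF(\cdot;K,\tau)$ has the same minimum in $\Conv$ as in $\cS$. This proves (i). It also reduces (ii) to uniqueness in $\cS$, because an $L^1$-limit of convex subsets of $K_0$ is convex.

We may assume $0\in K_0$. By Theorem \ref{teo:existence} and a diagonal argument, there is a sequence $\tau_j\to0^+$ such that for every rational $\mu>0$
$$
T_{\tau_j}^{\ip{t/\tau_j}}(\mu K_0)\to K^\mu(t)\quad\text{in }L^1\text{ for all }t\ge0,
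$$
where $K^\mu(\cdot)\in\GMM(\cF,\cS,\mu K_0)$. All dilation factors below are rational. Since
$$
\dist(\mu K_0,(\mu'K_0)^c)\ge(\mu'-\mu)\,\dd_{K_0}(0)>0\qquad\text{for }\mu<\mu',
$$
Theorem \ref{teo:comparison}(i) shows that $K^\mu(t)$ increases with $\mu$. It also shows that
\begin{equation}\label{sandwich}
K^\mu(t)\subset E(t)\subset K^{\mu'}(t),\qquad\mu<1<\mu',
\end{equation}
for every $E(\cdot)\in\GMM(\cF,\cS,K_0)$. For fixed $\mu$ and $\mu'$, the same inclusions hold for the flows $E_i(\cdot)$ in (iii) when $i$ is large. Hence (ii) and (iii) follow once we prove that the functions
$$
m_\pm(t):=\lim_{\mu\to1^\pm}|K^\mu(t)|
$$
coincide. Both are nonincreasing, because $T_\tau K\subset K$. Both are continuous on $[0,+\infty)$, because \eqref{modulus} holds uniformly for $\mu\le2$.

Suppose that $m_-(t)>0$, and choose $\mu_0<1$ with $|K^{\mu_0}(t)|>0$. For $\mu_0<\mu<1<\mu'$ write $\mu=(1-\lambda)\mu_0+\lambda\mu'$. Iterating \eqref{BM} $k=\ip{t/\tau_j}$ times, we get
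$$
(1-\lambda)T^k_{\tau_j}(\mu_0K_0)+\lambda T^k_{\tau_j}(\mu'K_0)\subset T^k_{\tau_j}(\mu K_0).
$$
The first summand is nonempty for large $j$. Taking measures and passing to the limit,
\begin{equation}\label{volumes}
|K^\mu(t)|\ge\Big(\frac{\mu-\mu_0}{\mu'-\mu_0}\Big)^n|K^{\mu'}(t)| .
\end{equation}
Letting $\mu,\mu'\to1$ gives $m_-(t)=m_+(t)$.

Thus $m_-=m_+$ on $[0,t^*)$, where $t^*:=\sup\{t:\ m_-(t)>0\}$. We have $t^*>0$, because $m_-(0)=|K_0|>0$. If $t^*$ is finite, continuity gives $m_+(t^*)=m_-(t^*)=0$, and by monotonicity both functions vanish after $t^*$. \qed

\begin{remark}[\textbf{Rate of convergence}]
Fix $t$ with $K(t)\ne\emptyset$. In \eqref{twosteps}, let one of the two steps tend to $0$ along $(\tau_j)$. We find that every flat flow starting from $K_0$ satisfies $K^{1-\eps}(t)\subset E(\tau,\ip{t/\tau})\subset K^{1+\eps}(t)$ with $\eps=O(\omega(\sqrt\tau))$. By \eqref{sandwich} and \eqref{volumes}, $|E(\tau,\ip{t/\tau})\Delta K(t)|=O(\omega(\sqrt\tau))$ as $\tau\to0^+$.
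\end{remark}

\section{Loss of convexity: proof of Theorem \ref{teo:loss}}\label{sec:loss}

The initial set will be a long truncated cone, whose sections move almost like those of cylinders. Write $x=(y,x_n)\in\R^{n-1}\times\R$.

The function $1/f$ is a decreasing homeomorphism of $(0,+\infty)$, and it is convex if and only if its inverse $s\mapsto f^{-1}(1/s)$ is convex. So, if \eqref{harmonic} fails, there are radii $r_{-1}<r_0<r_1$ in arithmetic progression such that the numbers $V_i:=f^{-1}((n-2)/r_i)$ satisfy
$$
6\eta:=V_0-\tfrac12(V_{-1}+V_1)>0 .
$$
Fix $t_0>0$ so small that for $i=-1,0,1$
\begin{equation}\label{window}
|\rho-r_i|\le(V_i+5\eta)t_0\quad\Longrightarrow\quad\rho>0\ \text{ and }\ f(V_i-\eta)<\frac{n-2}\rho<f(V_i+\eta).
\end{equation}

{\it Step 1: three barriers.} For $t\in[0,t_0]$ and parameters $\Lambda,\eps>0$, put
$$
a_i(t):=r_i+3(-1)^i\eta t_0-V_it,\qquad\delta(t):=\eta(2t_0-t),\qquad s:=|y|-a_i(t),\qquad q:=\eps e^{\Lambda t}\cosh x_n,
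$$
and let $D_i(t):=\{s^2+q<\delta^2\}$. These sets are bounded, and \eqref{window} applies to $\rho=|y|$ on their closures. We claim that, for suitable $\Lambda$ and $\eps$, they satisfy the hypothesis of Lemma \ref{lem:smooth}.

Let $q':=\partial_{x_n}q$, so that $(q')^2=q^2-\eps^2e^{2\Lambda t}$, and let $N:=(4s^2+(q')^2)^{1/2}$. On $\partial D_i(t)$ we have $s^2+q=\delta^2\in[\eta^2t_0^2,4\eta^2t_0^2]$. Hence there is $\eps_0\in(0,\eta^2t_0^2)$ such that, whenever $\eps e^{\Lambda t_0}\le\eps_0$, the function $N$ lies between two positive constants on $\partial D_i(t)$. These constants, and those implicit below, do not depend on $\Lambda$ and $\eps$. So $\partial D_i(t)$ is smooth, with normal velocity and mean curvature
$$
v=-\frac{2sV_i+2\delta\eta+\Lambda q}N,\qquad\kappa=\frac{2s}N\,\frac{n-2}{|y|}+\frac{2(q')^2+4s^2q}{N^3}.
$$
For small $q$ we have $s=\pm\delta+O(q)$ and $N=2\delta+O(q)$, so that
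$$
v\le\mp V_i-\eta+O(q),\qquad\kappa=\pm\frac{n-2}{|y|}+O(q).
$$
By \eqref{window}, there is $q_0>0$, independent of $\Lambda$ and $\eps$, such that $f(v)+\kappa<0$ where $q\le q_0$. Where $q\ge q_0$, the curvature is bounded and $v\to-\infty$ uniformly as $\Lambda\to+\infty$. We fix $\Lambda$ large and then set $\eps:=\eps_0e^{-\Lambda t_0}$. This proves the claim.

{\it Step 2: the initial set.} Let
$$
K_0:=\Big\{|x_n|<2L,\ \ |y|<r_0+(r_1-r_0)\frac{x_n}L\Big\}\in\Conv .
$$
The sets $D_i(0)$ are bounded and independent of $L$. They satisfy $D_{\pm1}(0)\subset\{|y|<r_{\pm1}-\eta t_0\}$ and $D_0(0)\subset\{|y|>r_0+\eta t_0\}$. Hence, for large $L$,
$$
D_{\pm1}(0)\pm Le_n\subset K_0\qquad\text{and}\qquad D_0(0)\cap K_0=\emptyset .
$$
Let $E(\cdot)\in\GMM(\cF,\cS,K_0)$, and let $e\in\R^{n-1}$ be a unit vector. Since $\eps_0<\delta(t_0)^2$, the point $(a_i(t_0)e,0)$ belongs to $D_i(t_0)$. By Lemma \ref{lem:smooth}, $E(t_0)$ contains the two points $(a_{\pm1}(t_0)e,\pm L)$ and does not contain $(a_0(t_0)e,0)$. By the definition of $\eta$, the last point is the midpoint of the first two. \qed

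\appendix

\section{A one-sided density estimate}

The following estimate is classical; compare \cite{ATW,LS,BKh}. Recall that $\gamma$ was fixed in \eqref{gamma}.

\begin{lemma}\label{lem:density}
Let $A$ or $A^c$ belong to $\cS$, and let $x\in\partial A$. Let $0<r\le\gamma$ and $0\le\Lambda\le nc_\varphi/(4r)$. Suppose that
$$
\Pp(A)\le\Pp(A\setminus B_\rho(x))+\int_{A\cap B_\rho(x)}(\Lambda+|g|)\,dy\qquad\text{for all }\rho\in(0,r).
$$
Then $|A\cap B_r(x)|\ge\theta r^n$, where $\theta:=(c_\varphi/(4C_\varphi))^n|B_1|$.
\end{lemma}

\begin{proof}
Let $m(\rho):=|A\cap B_\rho(x)|>0$ and $c_0:=c_\varphi n|B_1|^{1/n}$. For a.e.\ $\rho$,
$$
\Pp(A\cap B_\rho(x))+\Pp(A\setminus B_\rho(x))\le\Pp(A)+2C_\varphi m'(\rho).
$$
We combine this with the isoperimetric inequality, the hypothesis, H\"older's inequality and \eqref{gamma}:
$$
c_0m^{\frac{n-1}n}\le\Pp(A\cap B_\rho(x))\le2C_\varphi m'+\big(\Lambda r|B_1|^{1/n}+\|g\|_{L^n(B_r(x))}\big)m^{\frac{n-1}n}\le2C_\varphi m'+\frac{c_0}2m^{\frac{n-1}n}.
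$$
Thus $(m^{1/n})'\ge c_0/(4nC_\varphi)$ a.e.\ in $(0,r)$, and we integrate.
\end{proof}

\section{Comparison with barriers}\label{app:barriers}

Here $g\equiv0$. We call a field $z\in L^\infty(\Rn;\Rn)$ \emph{admissible} if it has compact support, $\varphi(z)\le1$ a.e., and $\Div z\in L^1(\Rn)$. By mollifying $z$, we see that
\begin{equation}\label{admissible}
\int_G\Div z\,dx\le\Pp(G)\qquad\text{for all }G\in\cS .
\end{equation}
We say that $z$ \emph{calibrates} $D\in\cS$ if equality holds for $G=D$.

\begin{lemma}[\textbf{Calibrated barriers}]\label{lem:calibration}
Assume {\rm(H)}. Let $E$ minimize $\cF(\cdot;F,\tau)$, let $h:=f(\sd_F/\tau)$, and let $z$ calibrate $D$.
\begin{itemize}
\item[\rm(a)] If $\Div z+h<0$ a.e.\ in $D$, then $D\subset E$.
\item[\rm(b)] If $\Div z-h<0$ a.e.\ in $D$, then $D\cap E=\emptyset$.
\item[\rm(c)] If $\Div z+h>0$ a.e.\ in $E\setminus D$, then $E\subset D$.
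\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{minimal} with $G=E\cup D$, $G=E\setminus D$ and $G=E\cap D$, respectively. By \eqref{submod}, applied to $E$ and $D$ or to $E$ and $D^c$, and by \eqref{admissible},
\begin{align*}
0&\le\Pp(D)-\Pp(D\cap E)+\int_{D\setminus E}h\,dx\le\int_{D\setminus E}(\Div z+h)\,dx,\\
0&\le\Pp(D)-\Pp(D\setminus E)-\int_{D\cap E}h\,dx\le\int_{D\cap E}(\Div z-h)\,dx,\\
0&\le\Pp(D)-\Pp(D\cup E)-\int_{E\setminus D}h\,dx\le-\int_{E\setminus D}(\Div z+h)\,dx .
\end{align*}
In each case the hypothesis forces the domain of integration to be a null set.
\end{proof}

\begin{lemma}[\textbf{Smooth barriers}]\label{lem:smooth}
Assume {\rm(H)} and {\rm(Ha)}, and let $\varphi$ be Euclidean. Let $\{D(t)\}_{t\in[0,t_0]}$ be a smooth family of smooth bounded open sets with $f(v)+\kappa<0$ on $\partial D(t)$. Let $E(\cdot)\in\GMM(\cF,\cS,E_0)$. If $D(0)$ is contained in $E_0$ (resp.\ in $E_0^c$), then $D(t)$ is contained in $E(t)$ (resp.\ in $E(t)^c$) for all $t\in[0,t_0]$.
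\end{lemma}

\begin{proof}
The function $\varrho(x,t):=\sd_{D(t)}(x)$ is Lipschitz, and it is smooth in $\{|\varrho|<3\eta\}$ for small $\eta>0$. On $\{\varrho=0\}$ we have $\Delta\varrho=\kappa$ and $\partial_t\varrho=-v$. Taking first $\eta$ and then $\tau$ small, we may assume that
$$
\Delta\varrho(x,t)+f(-\partial_t\varrho(x,t'))<0\qquad\text{if }|\varrho(x,t)|\le\eta\text{ and }|t-t'|\le\tau .
$$
Let $\zeta\in C_c^\infty((-2\eta,2\eta);[0,1])$ be equal to $1$ on $[-\eta,\eta]$. The field $z:=\zeta(\varrho)\nabla\varrho$ calibrates $D(t)$, and its divergence is bounded uniformly in $t$. We claim that for small $\tau$ and $t\in[\tau,t_0]$
$$
\Div z(\cdot,t)+f\Big(\frac{\varrho(\cdot,t-\tau)}\tau\Big)<0\qquad\text{in }D(t).
$$
Where $-\eta\le\varrho(x,t)<0$, this holds because $\varrho(x,t-\tau)\le-\tau\partial_t\varrho(x,t')$ for some $t'\in(t-\tau,t)$. Where $\varrho(x,t)<-\eta$, the second term tends to $-\infty$ uniformly as $\tau\to0^+$.

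If $D(t-\tau)\subset F$, then $\sd_F\le\varrho(\cdot,t-\tau)$. If $D(t-\tau)\subset F^c$, then $-\sd_F\le\varrho(\cdot,t-\tau)$. By Lemma \ref{lem:calibration}(a) (resp.\ (b)) and induction, $D(k\tau)$ is contained in $E(\tau,k)$ (resp.\ in its complement) for $k\tau\le t_0$. We conclude by letting $\tau\to0^+$.
\end{proof}

\end{document}
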